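\documentclass[english,aps,prb,amssymb]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\nn}{\mathbf n}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Geometry induced long-range order of pairs and larger multiplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on-site repulsion between bosons in flat bands can produce a pair condensate with true long-range order and gapped single particles. More generally, for every $q\geq2$ we construct a decorated $d$-dimensional version of the Creutz ladder and project the repulsive Hubbard model onto its two lowest bands. For $d\geq2$ and large filling, every ground state is a condensate of $q$-tuples. All charges that are not multiples of $q$ are gapped and have exponentially decaying correlations. The phase occupies a finite range of band dispersions, which for even $q$ includes exactly flat bands. All bounds are uniform in the system size.
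\end{abstract}

\maketitle

\emph{Introduction.}---A Bose fluid can be phase coherent although none of its particles condenses alone. The usual cause is an attraction that binds molecules. Flat bands suggest a less obvious route. Interference immobilizes single particles, and a repulsive interaction then moves them two at a time.\cite{Doucot02} Tovmasyan, van Nieuwenburg and Huber\cite{Tovmasyan13} found such a phase numerically in the projected Bose-Hubbard model on the Creutz ladder, as did Takayoshi \emph{et al.}\cite{Takayoshi13} for exactly flat bands. In Ref.~\onlinecite{Tovmasyan13} the pair correlations decay algebraically, single particles are gapped, and both features survive a weak dispersion. We ask whether contact repulsion can give this phase true long-range order, and whether the condensing object can be larger than a pair.

Later work has clarified parts of the picture. Conserved local parities rule out single-particle coherence in certain lattices with only flat bands,\cite{Tovmasyan18} but they imply neither a gap nor pair order, and dispersion removes them. Pair formation has been established for hard-core bosons in some flat bands, but these pairs are localized.\cite{Mielke} Burgher \emph{et al.}\cite{Burgher26} obtain an exact pair condensate at one tuned point, which on the Creutz ladder requires an attraction across the rungs. They study the surrounding phase by exact diagonalization and variational states. A condensate of triplets has been proposed for the kagome flat band at intermediate temperatures.\cite{You12} For fermions, quartet order has been deduced from spin-model theorems in a parent model of locally bound quartets.\cite{Jin26} We know of no proof of the phase of Ref.~\onlinecite{Tovmasyan13} for flat-band bosons with contact repulsion, in any dimension.

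Here we give such a proof on a lattice designed for the purpose. It yields off-diagonal long-range order\cite{Yang62} in every dimension $d\geq2$, for multiplets of any prescribed size $q$.

Several ingredients have predecessors. The binding mechanism is a form of counterflow,\cite{Kuklov03} with several particles tied to one hole.\cite{Kaurov05} A Peierls argument for a charge gap that tolerates gapless neutral modes was given by Grover for the Fermi-Hubbard model.\cite{Grover26} Averaging over unpredictable paths\cite{BPP98} was used to prove order in Refs.~\onlinecite{Abbe18,Garban22}. Our second-moment argument is closest to the recent proof of condensation for three-dimensional hard spheres,\cite{OpenAI26} where random routes bypass bad regions and only their mutual encounters carry a cost. Our routes are closed loops in space-time, which is why $d=2$ is within reach.

\emph{Decorated Creutz lattice.}---Fix $q\geq2$ and put $r=q+1$. The cells $i$ form the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with even $L\geq4$. Distances are taken in the maximum norm. Each cell carries two compact Wannier orbitals $w_i$ and $v_i$, with occupations $\rho_i$ and $\sigma_i$. We define them by listing the sites $\kappa$ of the lattice, together with the projection of the site operator $b_\kappa$ onto the orbitals:
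\begin{equation}
\label{eq:sites}
\begin{array}{ll}
\text{two sites per bond }\langle ij\rangle: & \alpha\,(w_i\pm \mathrm i\,w_j),\\[2pt]
\text{three sites per cell}: & (w_i+e^{2\pi \mathrm i l/3}\sqrt r\,v_i)/\sqrt{6r},\quad l=0,1,2,\\[2pt]
12r^2\text{ sites per cell}: & \alpha_l\,w_i,\\[2pt]
\text{four sites per cell}: & \beta_l\,v_i .
\end{array}
\end{equation}
The first line describes the rungs of the Creutz ladder, placed on every bond. The other lines are the decoration. The amplitudes are real, with $\sum_l\alpha_l^2=1-1/(2r)-4d\alpha^2$ and $\sum_l\beta_l^2=1/2$. The orbitals are then orthonormal.

Let $c_a$ run over all orbitals $w_i,v_i$, and let $N$ be the total particle number. The hopping Hamiltonian is
\begin{equation}
H_0=\Gamma\Big[N-\sum_i(\rho_i+\sigma_i)\Big]+\sum_i(\epsilon_w\rho_i+\epsilon_v\sigma_i)-\frac1M\sum_{a\neq a'}t_{aa'}c_a^\dag c_{a'} .
\end{equation}
It has finite range in the site basis. The integer $M\geq5$ will set the filling. The Hermitian matrix $t$ connects cells at distance at most two. Its element between $w_i$ and $v_i$ is denoted by $h$. If $h$ is the only nonzero element, all bands are flat. The elements between different cells add dispersion, like the parameters $m$ and $\epsilon$ of Ref.~\onlinecite{Tovmasyan13}.

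\emph{Effective Hamiltonian.}---The only interaction is the uniform repulsion $U\sum_\kappa b_\kappa^{\dag2}b_\kappa^2$. We choose the energy unit so that $U=6r^2$. As in Ref.~\onlinecite{Tovmasyan13}, we take the band gap $\Gamma$ to infinity and work with the projected model.

Put $g=2U\alpha^4M^2$. By Eq.~(\ref{eq:sites}), a bond contributes
\begin{equation}
\frac g{M^2}\big[\rho_i(\rho_i-1)+\rho_j(\rho_j-1)+4\rho_i\rho_j-(w_i^{\dag2}w_j^2+\text{H.c.})\big],
\end{equation}
which is the bond term of the Creutz ladder. The three shared sites contribute $\frac12w_i^{\dag2}w_i^2+2r\rho_i\sigma_i+\frac12r^2v_i^{\dag2}v_i^2$. We choose the remaining amplitudes such that
\begin{equation}
U\sum_l\alpha_l^4=\frac12-\frac{6dg}{M^2},\qquad U\sum_l\beta_l^4=\frac{r^2}2+\frac1M .
\end{equation}
This is possible for small $g$: if $m$ squares sum to $A$, the sum of the fourth powers can take any value in $[A^2/m,A^2]$.

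Now write $4\rho_i\rho_j=2\rho_i^2+2\rho_j^2-2(\rho_i-\rho_j)^2$, and choose $\epsilon_w-\mu$ and $\epsilon_v-\mu$ to complete the squares. Up to a constant, $K=H_{\rm eff}-\mu N$ becomes
\begin{align}
\label{eq:K}
K&=\sum_iV_i-\frac1M\sum_{a\neq a'}t_{aa'}c_a^\dag c_{a'}-\frac g{M^2}\sum_{\langle ij\rangle}\big[w_i^{\dag2}w_j^2+w_j^{\dag2}w_i^2+2(\rho_i-\rho_j)^2\big],\\
V_i&=Q_i^2+\frac{k_i^2}M+\zeta(Q_i,k_i),\qquad k_i=\sigma_i-M,\qquad Q_i=\rho_i-M+rk_i .
\end{align}
The choices above give $\zeta=0$. To allow for errors in the local couplings and in $\mu$, we let $\zeta$ be any real quadratic polynomial without constant term whose coefficients have modulus at most $M^{-2}$. Since $Q_i$ and $k_i$ are integers, $V_i\geq\frac12(Q_i^2+k_i^2/M)$. We write $E_0$ for the lowest eigenvalue of $K$ over all $N$. Ground states always refer to $E_0$.

\emph{Simple limits.}---Consider an isolated cell with $\zeta=0$. It holds $2M+Q_i-qk_i$ particles. The states with $Q_i=0$ therefore form a ladder in steps of $q$ particles, with the small energies $k_i^2/M$. Every other particle number requires $Q_i\neq0$ and costs at least one unit of energy. The repulsion thus binds $r$ bosons in $w_i$ to a hole in $v_i$.

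Weakly coupled cells can exchange this composite in three stages. One boson goes from $v_i$ to $w_i$. Then $q$ bosons go from $w_j$ to $w_i$, by $q/2$ pair hops or by $q$ single hops. Finally one boson goes from $w_j$ to $v_j$. We call this sequence a \emph{transfer} from $i$ to $j$. It lowers $k_i$ by one, raises $k_j$ by one, and restores $Q_i$ and $Q_j$. For even $q$ it is available in exactly flat bands. Bose enhancement keeps its amplitude finite as $M\to\infty$, so one expects it to overcome the term $k_i^2/M$.

\emph{Rigorous results.}---Define $G_p(x,y)=\langle w_x^{\dag p}w_y^p\rangle$. For every $d\geq1$ and $q\geq2$ there is a $J=J(d,q)>0$ such that the following holds for all even $L\geq4$, whenever $0\leq g\leq J$ and $|t_{aa'}|\leq J$.

(A) \emph{Gap.} Every state with $N\not\equiv2ML^d\pmod q$ has energy at least $E_0+\sqrt J$.

(B) \emph{No smaller condensate.} If $q$ does not divide $p$, every ground state satisfies
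\begin{equation}
|G_p(x,y)|\leq C_{p,M}\,e^{-|x-y|/(8p)},
\end{equation}
with $C_{p,M}$ independent of $L$. The same bound holds with $v$ in place of $w$ at either end. In particular, the Green's function of the original bosons decays exponentially.

(C) \emph{Long-range order.} Let $d\geq2$ and $0<J_1\leq J$. Suppose that all $t_{aa'}\geq0$ and that $h\geq J_1$. Suppose also that either (i) $q$ is even and $g\geq J_1$, or (ii) $t_{w_iw_j}\geq J_1$ on every bond. Then there are $M_0$ and $c>0$, depending only on $d,q,J_1$, such that for $M\geq M_0$ every ground state satisfies
\begin{equation}
\label{eq:lro}
G_q(x,y)\geq c\,M^q\qquad\text{for all }x\neq y .
\end{equation}

For $q=2$, case (i) is a pair condensate with gapped single particles. It exists for flat bands and for all intercell hoppings between $0$ and $J$. For $q=4$ it is a quartet condensate in which pairs are gapped as well.

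We now prove these statements. Throughout, $C$ denotes constants that depend only on $d$ and $q$. We set $\ell=J^{-1/2}$ and take it large in terms of $d$ and $q$.

\emph{Local energy bound.}---Write $K=\sum_iV_i-\sum_XT_X$. We call each $T_X$ a \emph{move}. It is either a directed hop of one or two bosons, or a diagonal term $2g(\rho_i-\rho_j)^2/M^2$. A move touches at most two cells $i,j$. Since $(\rho_i-M)^2+(\sigma_i-M)^2\leq CMV_i$, the Cauchy-Schwarz inequality gives, in any normalized state,
\begin{equation}
\label{eq:form}
|\langle T_X\rangle|\leq CJ\big[1+\langle V_i+V_j\rangle/M\big].
\end{equation}
For diagonal moves the $1$ can be omitted. In particular $K\geq\frac12\sum_iV_i-CJL^d$, so ground states exist. Each sector of fixed $N$ is finite dimensional.

For $S\subset\Lambda$ let $V_S=\sum_{i\in S}V_i$, and let $S_m$ be the set of cells within distance $2m$ of $S$. Delete from $K$ all terms that touch $S$. The remainder is bounded below by $E_0$. Indeed, any state of the other cells can be completed by setting $\rho_i=\sigma_i=M$ on $S$. Then $V_S$ and the deleted hops have zero expectation, and the deleted diagonal moves only lower the energy. Together with Eq.~(\ref{eq:form}), this gives $K-E_0\geq V_S-\frac14V_{S_1}-CJ|S|$.

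Apply this inequality to $S_m$, multiply by $\frac34\,4^{-m}$ and sum over $m\geq0$. The potentials telescope, and $|S_m|\leq(4m+1)^d|S|$. Hence
\begin{equation}
\label{eq:local}
K-E_0\geq\tfrac34V_S-CJ|S| .
\end{equation}

Next let $K'$ arise from $K$ by the following changes. Hops touching $S$ are multiplied by complex numbers of modulus at most $\ell$. Diagonal moves touching $S$ are multiplied by complex numbers of modulus at most $\ell M$. Some of the $V_i$ with $i\in S$ are halved. By Eq.~(\ref{eq:form}), the Hermitian part of $K'-K$ is at least $-\frac12V_S-CJ\ell(|S|+V_{S_1})$. We add Eq.~(\ref{eq:local}) for $S_1$ and use $J\ell=1/\ell$. This gives $\operatorname{Re}K'-E_0\geq-C|S|/\ell$, and therefore
\begin{equation}
\label{eq:tilt}
\|e^{-\ell(K'-E_0)}\|\leq e^{C|S|}.
\end{equation}

\emph{Charge gap.}---Expand the imaginary-time evolution in powers of the moves. A term is a \emph{history} of occupation configurations $\nn$ with a time-ordered list of moves. Its weight is the product of their matrix elements times $\exp[-\int(V_\Lambda-E_0)]$. No positivity is needed in this section.

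Divide time into \emph{slots} of length $\ell$. A \emph{segment} is one cell during one slot. It is \emph{active} if a move touches it. Otherwise it is \emph{charged} if $Q_i\neq0$ and \emph{quiet} if $Q_i=0$. Within one slot, prescribe disjoint sets $S_{\rm a},S_{\rm c},S_{\rm q}$ of active, charged and quiet cells, and leave the other cells unrestricted. The sum of these histories is an operator of norm at most
\begin{equation}
\label{eq:slot}
(\sqrt\ell-1)^{-|S_{\rm a}|}\,e^{-\ell|S_{\rm c}|/4}\,e^{C(|S_{\rm a}|+|S_{\rm c}|+|S_{\rm q}|)} .
\end{equation}
To see this, remove the moves touching $S_{\rm c}\cup S_{\rm q}$ and project onto the required values of $Q_i$. On $S_{\rm c}$ the potential $V_i\geq\frac12$ is now conserved, and half of it supplies the second factor. For each $i\in S_{\rm a}$, multiply every move touching $i$ by a variable $z_i$. The terms that contain $z_i$ are extracted by $f(1)-f(0)=\oint f(z)\,dz/[2\pi\mathrm i\,z(z-1)]$ on the circle $|z|=\sqrt\ell$. Equation~(\ref{eq:tilt}) bounds the integrand, which proves Eq.~(\ref{eq:slot}).

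Call two segments adjacent if they belong to the same slot and lie within distance two, or if they belong to the same cell and consecutive slots. A \emph{cluster} is a connected component of nonquiet segments. A given connected set $\cC$ is a cluster exactly when its segments are active or charged and its neighbors are quiet. By Eq.~(\ref{eq:slot}), the histories in which given distinct sets $\cC_1,\cC_2,\ldots$ are all clusters sum to an operator of norm at most $\prod_l\eta^{|\cC_l|}$, where $\eta=C/\sqrt\ell$. At most $C^m$ connected sets of size $m$ contain a given segment. For large $\ell$, their total weight is thus at most $e^{-m}$.

Define the charge of a cluster at a given time as the sum of $Q_i$ over its segments at that time. This charge is conserved modulo $q$. Within a slot this holds because $Q_i\equiv\rho_i+\sigma_i-2M$ and both ends of a move lie in one cluster. At the boundary between two slots, a cell with $Q_i\neq0$ is nonquiet on both sides.

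If $N\not\equiv2ML^d$, some cluster has nonzero charge modulo $q$. It must then extend through all $m$ slots of $e^{-m\ell(K-E_0)}$. Inclusion-exclusion over the clusters that extend through all slots gives, in this sector,
\begin{equation}
\|e^{-m\ell(K-E_0)}\|\leq\prod_{\cC}(1+\eta^{|\cC|})-1\leq\exp(2L^de^{-m})-1 .
\end{equation}
Letting $m\to\infty$ at fixed $L$ shows that $K-E_0\geq1/\ell$ there. This proves (A).

For (B) we first bound the moments of $n_y=1+\rho_y+\sigma_y$ in a ground state $\psi$. Equation~(\ref{eq:local}) gives $\langle V_y\rangle\leq CJ$, and $n_y^2\leq CM^2(1+V_y)$. For $f=n_y^{m/2}$ with $m\geq2$ we have
\begin{equation}
\langle f(K-E_0)f\rangle=\tfrac12\langle[f,[K,f]]\rangle\leq C_m\sum_{|j-y|\leq2}\langle n_y^{m-1}n_j\rangle\leq C_m'\max_i\langle n_i^m\rangle .
\end{equation}
Applying Eq.~(\ref{eq:local}) to $f\psi$ with $S=\{y\}$ therefore bounds $\langle n_y^{m+2}\rangle$ in terms of $\max_i\langle n_i^m\rangle$. By induction, all moments are bounded uniformly in $L$.

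For $x\neq y$, let $O$ be $w_x^{\dag p}w_y^p$ with each $w^p$ replaced by $w^p\,\mathbf 1(\rho\leq\rho_*)$. Then $\|O\|\leq\rho_*^p$ and $|G_p-\langle O\rangle|\leq C_{p,M}\rho_*^{-1/2}$. Insert $m$ slots of evolution on each side of $O$, which leaves $\langle O\rangle$ unchanged. Since $O$ changes $Q_y$ by $-p\not\equiv0$, the insertion at $y$ touches exactly one cluster. By charge conservation, this cluster reaches $x$, the first slot or the last slot. Summing over it and letting $m\to\infty$ gives $|\langle O\rangle|\leq C\rho_*^pe^{-|x-y|/2}$. The choice $\rho_*=e^{|x-y|/(4p)}$ proves (B). The proof for $v$ is the same.

\emph{Current model.}---Assume from now on the hypotheses of (C). All moves then have nonnegative matrix elements. By the Perron-Frobenius theorem, the ground space is spanned by nonnegative vectors that live on different classes of configurations connected by moves. The operator $w_x^{\dag q}w_y^q$ preserves each class, since the available hops can carry $q$ bosons from $y$ to $x$. It therefore suffices to treat a normalized ground state $\psi\geq0$ of definite $N$.

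Weighting the histories on $[-\tau,\tau]$ with $\psi$ at both ends defines a probability measure $\PP$. The configuration at time zero has law $\psi(\nn)^2$. Let $\Delta_{xy}$ be the change of occupations that raises $k_x$ by one and lowers $k_y$ by one at fixed $Q_x,Q_y$. Extend $\psi$ by zero to negative occupations. The main task is to show that, for large $M$,
\begin{equation}
\label{eq:shift}
\|\psi(\cdot+\Delta_{xy})-\psi\|\leq\tfrac14\qquad\text{for all }x,y .
\end{equation}

Group $R$ slots into a \emph{block}, and $2d$ blocks into a \emph{period}. We will take first $R$ and then $M$ large, independently of $L$. Let $\tau$ equal $2L$ periods. The bonds of $\Lambda$ split into $2d$ perfect matchings, and we assign one to each block of a period. A \emph{gate} $e$ is a bond $\langle ij\rangle$ during a block assigned to it. Every segment belongs to exactly one gate.

We use transfers made of pair hops in case (i) and of single hops in case (ii). A slot of a gate is \emph{free} if $Q_i=Q_j=0$ at its start and the moves touching $i$ or $j$ in it are either absent or form exactly one transfer between $i$ and $j$. Let $s_e$ be the net number of these transfers in the positive direction.

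We condition on the following frozen data $F$: the configurations at $\pm\tau$, the positions of the free slots, and all moves outside free slots with their times. Changing the contents of free slots does not change $Q$ outside them. It therefore does not change which slots are free.

Consider the $(d+1)$-dimensional cubic lattice whose vertices are pairs (cell, period). Its spatial edges are the gates, and they carry the currents $s_e$. Its temporal edges carry the values of $k_i$ between periods. Together these integers form a current $I$ whose divergence is fixed by $F$. The \emph{parameters} of a gate are $s_e$ and the values $k_i,k_j$ at the start of its block. Given $F$, they are affine functions of the currents on the edges that meet its two endpoints.

The matrix element of a hop is a product of one factor for each cell involved. Summing over the contents of the free slots therefore gives the conditional law
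\begin{equation}
\label{eq:W}
W(I)=W_*(I)\prod_eZ_e(k_i,k_j,s_e).
\end{equation}
The product runs over gates not touched by a diagonal move. The factor $W_*$ depends on $I$ only through the parameters of the other gates.

For $\nu=1,2,3$, call a gate \emph{$\nu$-regular} if no diagonal move and at most $R$ frozen moves touch it, at least $4R/5$ of its slots are free, and
\begin{equation}
|s_e|\leq\nu R/10,\qquad |k_i|,|k_j|\leq2\nu\sqrt M .
\end{equation}
For large $R$ and $M$, a bounded change of the parameters leaves a 1-regular gate 2-regular, and a 2-regular gate 3-regular. We need two properties of regular gates.

First, their weights are smooth. Inside a 3-regular gate, $|Q|\leq CR$ and $k$ varies by at most $CR$. At fixed $R$, each Bose factor is thus $\sqrt M\,[1+O(M^{-1/2})]$, the term $k^2/M$ is constant up to $O(M^{-1/2})$, and $\zeta=O(M^{-1})$. If the gate has $m$ free slots, then uniformly in $F$,
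\begin{equation}
Z_e=A_e\,e^{-R\ell(k_i^2+k_j^2)/M}\,P_m(s_e)\,[1+O(M^{-1/2})].
\end{equation}
Here $A_e>0$ does not depend on the parameters, and $P_m(s)$ is the coefficient of $z^s$ in $(1+\lambda z+\lambda/z)^m$. The number $\lambda$ is the product of the couplings in a transfer, times the integral of $\exp[-\int(Q_i^2+Q_j^2)]$ over the ordered times of its moves within a slot. It lies in a compact subset of $(0,\infty)$ fixed by $d,q,J_1$.

Let $\mathbf p$, $\mathbf p+\mathbf a$, $\mathbf p+\mathbf a'$ and $\mathbf p+\mathbf a+\mathbf a'$ be 3-regular parameter sets with $|\mathbf a|,|\mathbf a'|\leq C$. Their weights are positive, and
\begin{equation}
\label{eq:cross}
\frac{Z_e(\mathbf p+\mathbf a)\,Z_e(\mathbf p+\mathbf a')}{Z_e(\mathbf p)\,Z_e(\mathbf p+\mathbf a+\mathbf a')}\leq e^\delta ,
\end{equation}
where $\delta$ is arbitrarily small if $R$ and then $M$ are large. Indeed, the Gaussian factor contributes $e^{O(R\ell/M)}$. The factor $P_m$ is proportional to the law of a sum of $m$ independent steps in $\{0,\pm1\}$. Tilt the steps exponentially so that their mean is $s_e/m\in[-\frac12,\frac12]$. The tilt cancels in the ratio. By the local limit theorem, which is uniform over this compact family of step laws, the four tilted probabilities agree up to factors $1+o(1)$.

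Second, irregular gates are rare. Let $N_e$ count all moves touching $e$, and let $D_e$ count the diagonal ones. Put
\begin{equation}
Y_e=\ell^{N_e/2}M^{D_e/2}\exp\Big[\tfrac12\int_{\rm block}(V_i+V_j)\Big].
\end{equation}
A move touches at most two gates. Inserting $\prod_{e\in\mathcal S}Y_e$, for any set $\mathcal S$ of gates, therefore replaces $K$ in each slot by an operator $K'$ to which Eq.~(\ref{eq:tilt}) applies. Hence $\EE\prod_{e\in\mathcal S}Y_e\leq e^{CR|\mathcal S|}$.

Suppose that $D_e=0$, $N_e\leq R/10$ and $\int(V_i+V_j)\leq R\ell/20$. A slot that is not free contains a move or contributes at least $\ell/2$ to the integral, so at most $R/5$ slots are not free. At some time $k_i^2+k_j^2\leq M/10$, and each $k$ changes by at most $N_e$. The gate is therefore 1-regular once $M\geq R^2$. Consequently a gate that is not 1-regular has
\begin{equation}
Y_e\geq\min(M^{1/2},\ell^{R/20},e^{R\ell/40})\geq e^{(C+1)R},
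\end{equation}
for large $\ell$ and $M$. By Markov's inequality, the probability that no gate of $\mathcal S$ is 1-regular is at most $e^{-R|\mathcal S|}$.

Call a vertex \emph{bad} if it is an endpoint of a gate that is not 2-regular. Let $B(I)$ be the larger set of vertices within distance two of an endpoint of a gate that is not 1-regular. Any vertex set $S$ contains at least $|S|/C$ vertices with mutual distances above six, and these can lie in $B$ only because of distinct gates. Thus
\begin{equation}
\label{eq:peierls}
\PP(S\subset B)\leq\varepsilon^{|S|},\qquad\varepsilon\to0\ \text{ as }R\to\infty .
\end{equation}
From here on, a vertex set is called $*$-connected if it is connected by steps of distance one in the maximum norm. Components refer to this notion.

\emph{Random loops.}---We prove Eq.~(\ref{eq:shift}) by adding a random current loop that crosses time zero at $x$ and $y$. We use two published facts.

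The first is due to Benjamini, Pemantle and Peres (Theorem 1.1 of Ref.~\onlinecite{BPP98}, with exponent $3/4$ and steps $\pm1$ mapped to $1,0$). There is a process $\xi_l$ with $\xi_0=0$ and steps in $\{0,1\}$ such that, given $\xi_0,\ldots,\xi_l$, every value of $\xi_{l+m}$ has probability at most $Cm^{-3/4}$.

The second is Kesten's boundary theorem, in the form given by Tim\'ar.\cite{Timar13} Let $\cC\subset\mathbb Z^{d+1}$ be finite and $*$-connected. Its \emph{shell} consists of the vertices at distance one from $\cC$ that are joined to infinity by a nearest-neighbor path avoiding $\cC$. The shell is nearest-neighbor connected.

Suppose first that $y=x+D\hat e_1$ with $1\leq D\leq L/2$. Let $\boldsymbol\xi=(\xi^1,\xi^2)$ consist of two independent copies of the process. Number the periods so that period $0$ starts at time zero. Join the vertices
\begin{equation}
\big(x+l\hat e_1+\xi^1_{\bar l}\,\hat e_2,\ \bar l+\xi^2_{\bar l}\big),\qquad\bar l=\min(l,D-l),\quad l=0,\ldots,D,
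\end{equation}
by stepping first along $\hat e_1$, then along $\hat e_2$, then in time. This is where $d\geq2$ enters. The path and its mirror image in time zero close to a simple loop $\gamma$, which we orient forward in time at $x$.

For two independent loops define $\Omega=\sum_{u\in\gamma,u'\in\gamma'}e^{-|u-u'|}$. The paths advance along $\hat e_1$ with bounded slope, so $\Omega\leq C\sum_{l\geq0}e^{-|\boldsymbol\xi_l-\boldsymbol\xi_l'|/4}$. Given $\boldsymbol\xi'$ and the past of $\boldsymbol\xi$ up to $l$, the part of this sum from $l$ onward has mean at most $1+C\sum_mm^{-3/2}$. Ordering the indices and conditioning repeatedly bounds the $m$th moment of $\Omega$ by $m!\,C^m$. For small $\theta>0$, the average over loops therefore obeys
\begin{equation}
\label{eq:eit}
\overline{e^{\theta\Omega}}\leq(1-C\theta)^{-1}.
\end{equation}

Call $(F,I)$ \emph{admissible} for $\gamma$ if every component of bad vertices that meets $\gamma$ has fewer than $L/4$ vertices and avoids the periods $0$ and $-1$. The loop has at most $CL$ vertices, and at most $C(m+1)$ of them lie within $m$ periods of these two. Equation~(\ref{eq:peierls}) and the count of connected sets bound the probability of inadmissibility by
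\begin{equation}
C\sum_{m\geq0}(m+1)(C\varepsilon)^{m+1}+CL(C\varepsilon)^{L/4}=O(\varepsilon).
\end{equation}

For admissible $(F,I)$ we reroute each half of $\gamma$. Follow it until the next vertex lies in a bad component $\cC$. Then take a simple path in the shell of $\cC$, chosen by a fixed rule, to the vertex that follows the last visit to $\cC$. Continue from there. The component is too small to wind around the torus. Both ends of the detour lie in its shell, because they are joined to period $0$ or $-1$ outside $\cC$.

The result is a divergence-free current $\tilde\gamma$, determined by $\gamma$ and the bad components that meet it. It visits no bad vertex and crosses time zero only at $x$ and $y$. It is bounded by $C$ on each edge, since a vertex lies in boundedly many shells. Adding it changes only 2-regular gates, so $W(I+\tilde\gamma)>0$ whenever $W(I)>0$. It changes the configuration at time zero by $\Delta_{xy}$.

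Restrict $\PP$ to admissible data and map $I\mapsto I+\tilde\gamma$. Let $\cL_\gamma$ be the density of the image measure with respect to the law of $(F,I)$. Then $\EE\cL_\gamma\geq1-C\varepsilon$, and
\begin{equation}
\label{eq:second}
\EE[\cL_\gamma\cL_{\gamma'}]=\EE_F\sum_{I_1,I_2}\frac{W(I_1)W(I_2)}{W(I)} .
\end{equation}
The sum runs over admissible pairs with $I_1+\tilde\gamma=I_2+\tilde\gamma'=I$, where $\tilde\gamma$ is constructed in $I_1$ and $\tilde\gamma'$ in $I_2$.

We compare each term with $W(I_0)$, where $I_0=I-\tilde\gamma-\tilde\gamma'$. A gate with an endpoint on either rerouted loop is 3-regular in all four currents. In the ratio $W(I_1)W(I_2)/[W(I)W(I_0)]$, all factors of Eq.~(\ref{eq:W}) cancel except those of gates that touch both loops. By Eq.~(\ref{eq:cross}), each of these contributes at most $e^\delta$. It remains to count these gates, and the pairs $(I_1,I_2)$ that lead to the same $I_0$.

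Let $\mathcal X$ be the union of the components of $B(I_0)$ that meet both $\gamma$ and $\gamma'$. If a vertex is bad in $I_0$, $I_1$ or $I_2$, the ball of radius two around it lies in $B(I_0)$. Hence every vertex of $\tilde\gamma$ either lies on $\gamma$, or has its unit ball inside a component of $B(I_0)$ that meets $\gamma$. The same holds for $\tilde\gamma'$ and $\gamma'$. This has two consequences.

First, let $u\in\tilde\gamma$ and $u'\in\tilde\gamma'$ with $|u-u'|\leq1$. Then either $u\in\gamma$ and $u'\in\gamma'$, or $u\in\mathcal X$. So at most $C(\Omega+|\mathcal X|)$ gates touch both loops.

Second, let $u$ be bad in $I_0$ or $I_1$, and suppose that its component in $B(I_0)$ misses $\gamma'$. Then no vertex of $\tilde\gamma'$ lies within distance one of $u$. The gates at $u$ thus have the same parameters in $I_0$ and in $I_1=I_0+\tilde\gamma'$. It follows that, in the components of $B(I_0)$ that meet $\gamma$, the bad vertices of $I_0$ and $I_1$ agree outside $\mathcal X$. Given $F$, the current $\tilde\gamma$ is therefore determined by $I_0$ and a subset of $\mathcal X$. The same is true of $\tilde\gamma'$. So at most $4^{|\mathcal X|}$ pairs lead to a given $I_0$.

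For small $\delta$ and $\varepsilon$, Eqs.~(\ref{eq:second}) and (\ref{eq:peierls}) now give
\begin{equation}
\EE[\cL_\gamma\cL_{\gamma'}]\leq e^{C\delta\Omega}\,\EE\,8^{|\mathcal X|}\leq e^{C\delta\Omega}\prod_{\cC}\big[1+(8\varepsilon)^{|\cC|}\big]\leq e^{C(\delta+\varepsilon)\Omega}.
\end{equation}
The product runs over $*$-connected sets that meet both $\gamma$ and $\gamma'$. In the last step we used that the sets containing given vertices $u,u'$ have total weight at most $\sum_{m>|u-u'|}(C\varepsilon)^m\leq C'\varepsilon e^{-|u-u'|}$.

Let $\cL$ be the average of $\cL_\gamma$ over loops. By Eq.~(\ref{eq:eit}), $\EE\cL^2\leq1+C(\delta+\varepsilon)$. Since $\EE\cL\geq1-C\varepsilon$, we obtain $\EE|\cL-1|\leq C\sqrt{\delta+\varepsilon}$. Under the measure $\cL\,\PP$, the weight of the configuration $\nn$ at time zero is at most $\psi(\nn-\Delta_{xy})^2$, and the total deficit is at most $C\varepsilon$. Because $\psi\geq0$,
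\begin{equation}
\|\psi(\cdot-\Delta_{xy})-\psi\|^2\leq\sum_\nn\big|\psi(\nn-\Delta_{xy})^2-\psi(\nn)^2\big|\leq C\sqrt{\delta+\varepsilon}.
\end{equation}
The same holds along every axis. A general $\Delta_{xy}$ is a sum of at most $d$ such shifts, and shifts preserve the norm. The triangle inequality gives Eq.~(\ref{eq:shift}) once $R$ and then $M_0$ are large enough.

\emph{Condensate.}---We finally pass from the composite shift $\Delta_{xy}$ to the operator $w_x^{\dag q}w_y^q$. Let $\mathcal A$ be the event that $x$ and $y$ are quiet in the slot $[-\ell,0]$, with $|k_x|,|k_y|\leq\sqrt M$. Equation~(\ref{eq:slot}) and $\langle V_i\rangle\leq CJ$ give $\PP(\mathcal A)\geq1-C/\sqrt\ell-CJ\geq\frac12$. Let $\psi_{\mathcal A}$ be the part of $\psi=e^{-\ell(K-E_0)}\psi$ that comes from these histories. Then $0\leq\psi_{\mathcal A}\leq\psi$ and $\langle\psi_{\mathcal A},\psi\rangle=\PP(\mathcal A)$.

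Into each such history insert one hop $w_x\to v_x$ and one hop $v_y\to w_y$, at arbitrary times in the slot. Call the resulting change of the final occupations $\mathbf u$. No other move touches $x$ or $y$. The insertion is therefore injective and leaves all other matrix elements unchanged. Moreover $V_x,V_y\leq C$ throughout the slot. For large $M$ it follows that
\begin{equation}
\psi(\nn+\mathbf u)\geq c_1\psi_{\mathcal A}(\nn),\qquad c_1=(J_1\ell/2)^2e^{-C\ell}.
\end{equation}
The difference $\mathbf u-\Delta_{xy}$ moves exactly $r-1=q$ bosons from $w_y$ to $w_x$. For $\nn$ in the support of $\psi_{\mathcal A}$, the corresponding matrix element of $w_x^{\dag q}w_y^q$ is at least $(M/2)^q$. All other contributions to $G_q$ are nonnegative. By Eq.~(\ref{eq:shift}),
\begin{equation}
G_q(x,y)\geq c_1\Big(\frac M2\Big)^q\sum_\nn\psi_{\mathcal A}(\nn)\,\psi(\nn+\Delta_{xy})\geq c_1\Big(\frac M2\Big)^q\Big(\frac12-\frac14\Big).
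\end{equation}
This proves (C).

\emph{Discussion.}---We have shown that a uniform contact repulsion, projected onto flat or weakly dispersive bands, can condense multiplets of any size $q$ while all smaller groups remain gapped. The shape of the Wannier functions selects $q$. No local symmetry is responsible, since (A) and (B) hold for small hoppings with arbitrary phases.

The multiplets themselves are gapless, by a standard argument.\cite{Horsch88} For $O=\sum_xw_x^q$, the moment bounds give $\langle[O^\dag,[K,O]]\rangle\leq C_ML^d$. By Eq.~(\ref{eq:lro}), $O\psi$ and $O^\dag\psi$ have squared norms of order $L^{2d}$. Adding or removing $q$ particles thus costs $O(L^{-d})$, whereas adding or removing fewer costs at least $\sqrt J$.

The result has definite limits. It concerns the projected model at fixed chemical potential and large filling, on a lattice with a large unit cell, and the tolerance on the local couplings is narrow. Statement (C) needs nonnegative hopping between the orbitals. We do not prove the phase diagram of the undecorated Creutz ladder. In $d=1$ we obtain the gap and the exponential decay, but no algebraic lower bound on $G_q$.

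\end{document}
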